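\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title{How many sides can convex polygons share in space?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that $n$ convex polygons in three-dimensional space are glued along sides without passing through one another. The densest known examples, which go back to 1983, have $\Theta(n\log n)$ shared sides. We show that this is not optimal by constructing examples with $\Omega(n(\log n/\log\log n)^2)$ shared sides. In the other direction, we lower the best known upper bound from $O(n^{5/3})$ to $O(n^{3/2})$. We also prove that three polygons have at most $32$ common neighbors, where the previous bound was $249$.
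\end{abstract}

\section{Introduction}\label{sec:introduction}

A \textit{polygon} is the convex hull of finitely many points in $\R^3$ that are coplanar but not collinear. Its vertices and edges are called \textit{corners} and \textit{sides}. A \textit{surface} is a finite set of polygons subject to two rules: any two polygons are disjoint or intersect exactly in a common corner or a common side; no side belongs to three polygons. A surface is allowed to have boundary. Two polygons are \textit{adjacent}, or \textit{neighbors}, if they share a side. We write $E(n)$ for the largest number of adjacent pairs in a surface with $n$ polygons. Polygons in a single plane form fewer than $3n$ adjacent pairs by Euler's formula, but in space this restriction disappears. Our main result improves both known bounds on $E(n)$.

\begin{theorem}\label{thm:main}
There are constants $c_1,c_2>0$ such that, for all sufficiently large $n$,
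\[
c_1\, n\left(\frac{\log n}{\log\log n}\right)^{2}\;\le\; E(n)\;\le\; c_2\, n^{3/2}.
\]
\end{theorem}

The \textit{adjacency graph} of a surface has the polygons as vertices and the adjacent pairs as edges. The surface is also called a \textit{side-contact representation} of this graph. Arseneva, Kleist, Klemz, L\"offler, Schulz, Vogtenhuber, and Wolff~\cite{arseneva} studied which graphs arise in this way and raised the problem of their maximum density. Building on the polyhedra of large genus found by McMullen, Schulz, and Wills~\cite{msw} in 1983, they showed that all hypercube graphs arise, so $E(n)=\Omega(n\log n)$. They also showed that no adjacency graph contains $K_5$ or $K_{5,81}$, and deduced $E(n)=O(n^{9/5})$. Schulz~\cite{schulz} later realized $K_{3,8}$ and excluded $K_{3,250}$, which gives $E(n)=O(n^{5/3})$. To our knowledge, these were the best bounds so far. Theorem~\ref{thm:main} settles whether the hypercubes have the optimal order of density: they do not. It does not determine the order of magnitude of $E(n)$, which remains open.

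The two halves of Theorem~\ref{thm:main} have independent proofs, and we record them separately.

\begin{theorem}\label{thm:lower}
Let $r\ge 3$, $d=\binom r2$, and $N=(2d^3)^{r+5}$. There is a surface with at most $2N$ polygons and at least $(d-1)N$ adjacent pairs.
\end{theorem}

\begin{theorem}\label{thm:upper}
Every surface with $n$ polygons has $O(n^{3/2})$ adjacent pairs.
\end{theorem}

The construction for Theorem~\ref{thm:lower} starts from a classical incidence structure, the lattice points and horizontal lines of the Heisenberg group. Points become tiny polygons and lines become thin ones. Two thin polygons at the same point avoid each other if their widths have different orders of magnitude. We control all widths by one quadratic form, using that a quadratic form in $r$ variables can be prescribed freely in $\binom r2$ directions. The same fact underlies the three-query locally decodable codes built from polynomials of degree two, see~\cite{yekhanin}.

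For Theorem~\ref{thm:upper}, we sort adjacent pairs by the half-spaces in which the polygons lie, as is done in~\cite{arseneva,schulz}. A parity argument then leads to intersection-reverse cyclic orders. These were introduced to extremal geometry by Pinchasi and Radoi\v{c}i\'c~\cite{pinchasi} and developed by Marcus and Tardos~\cite{marcus}, and we use the optimal bound of Janzer, Janzer, Methuku, and Nagy~\cite{janzer}. The parity argument also shrinks the forbidden subgraph of~\cite{schulz}.

\begin{theorem}\label{thm:bipartite}
No adjacency graph of a surface contains $K_{3,33}$ as a subgraph.
\end{theorem}

\section{The lower bound}\label{sec:lower}

This section is devoted to Theorem~\ref{thm:lower}. We describe the adjacency graph first and the polygons afterwards.

Put $M=2d^3$. List the two-element subsets of $\{4,\dots,r+3\}$ as $\{i_k,j_k\}$ for $1\le k\le d$. Let $v_k\in\Z^{r+3}$ be the vector whose first three coordinates are $1,k,k^2$, whose coordinates $i_k$ and $j_k$ equal $1$, and whose other coordinates vanish. A \textit{node} is a pair $a=(p,c)\in\Q^{r+3}\times\Q$. For $s\in\Q$ we define
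\[
\tau_k^s(a)=\bigl(p+sv_k,\; c+s(kp_1-p_2)\bigr).
\]
This map does not change $kp_1-p_2$, so $\tau_k^s\tau_k^t=\tau_k^{s+t}$.

Let $B$ be the box of integer nodes with $1\le p_i\le M$ for all $i$ and $1\le c\le M^2$. Then $|B|=N$. A \textit{track of type $k$} is a non-empty set of the form $B\cap\{\tau_k^s(a):s\in\Z\}$. Since $\tau_k^s(a)$ is an affine function of $s$, the values of $s$ occurring in a track are consecutive, and there are at most $M$ of them. A track is \textit{proper} if it has at least two nodes.

\begin{lemma}\label{lem:count}
There are at most $N$ proper tracks, and there are at least $(d-1)N$ pairs $(a,T)$ in which $T$ is a proper track and $a\in T$.
\end{lemma}

\begin{proof}
The number of tracks of type $k$ equals the number of nodes $a\in B$ with $\tau_k^1(a)\notin B$. The coordinates of $v_k$ sum to $k^2+k+3$, and $|kp_1-p_2|\le dM$ on $B$. As $d\ge3$, this number is at most
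\[
\left(\frac{k^2+k+3}{M}+\frac{dM}{M^2}\right)N\le \frac{2d^2}{M}N=\frac Nd .
\]
Summing over the types gives at most $N$ tracks. Each node of $B$ lies on one track of each type, and at most $N$ of these $dN$ incidences involve a track with a single node.
\end{proof}

The polygons depend on two small parameters $\delta$ and $\varepsilon$, chosen in this order. For $0<\delta<1/(12d)$, fix a linear form $\psi$ on $\R^{r+3}$ with the following properties:
\begin{itemize}
\item its coefficients have absolute value at most $2\delta$;
\item its coefficients and the number $1$ are linearly independent over $\Q$;
\item $|\psi(v_k)-\delta k^2|<\delta/10$ for all $k$.
\end{itemize}
A small generic perturbation of $p\mapsto\delta p_3$ will do. For $\varepsilon\ge0$, define the quadratic form
\[
\varphi(p)=\sum_{k=1}^d\varepsilon^k\,p_{i_k}p_{j_k}.
\]
The pairs $\{i_k,j_k\}$ are distinct, so $\varphi(v_k)=\varepsilon^k$. Hence
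\[
\varphi(p+sv_k)=\varphi(p)+s\lambda_k(p)+s^2\varepsilon^k,
\]
where $\lambda_k$ is a linear form with $\lambda_k(v_k)=2\varepsilon^k$. It depends continuously on $\varepsilon$ and vanishes for $\varepsilon=0$.

We use coordinates $(x,y,z)$ in $\R^3$. For a node $a=(p,c)$ and $1\le k\le d$, put
\begin{align*}
F_a(x,y)&=c+p_1y-p_2x+\psi(p)-\varphi(p),\\
Y_{a,k}(x)&=p_2+(k+2\varepsilon^k)(x-p_1)-\psi(v_k)+\lambda_k(p).
\end{align*}
Let $H_a$ be the plane $z=F_a(x,y)$, and let $V_{a,k}$ be the vertical plane $y=Y_{a,k}(x)$. For $b=\tau_k^s(a)$, direct substitution gives
\begin{align}
V_{b,k}&=V_{a,k},\label{eq:vertical}\\
F_b(x,y)-F_a(x,y)&=s\bigl(y-Y_{a,k}(x)\bigr)+\varepsilon^k\bigl(2s(x-p_1)-s^2\bigr).\label{eq:pencil}
\end{align}
The intervals $I_k=[(2k-\frac12)\delta,(2k+\frac12)\delta]$ are contained in $(0,\frac14)$. The shared sides will be among the segments
\[
S_{a,k}=\{(x,y,z)\in H_a\cap V_{a,k}:\ x-p_1\in I_k\}.
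\]
For each $a\in B$, and for each proper track $T$ of type $k$, we set
\[
Q_a=\conv\bigcup_{\ell=1}^d S_{a,\ell},\qquad P_T=\conv\bigcup_{b\in T}S_{b,k}.
\]
Clearly $Q_a\subset H_a$. By~\eqref{eq:vertical}, $P_T\subset V_{b,k}$ for any $b\in T$. We first deal with the pairs of these sets that involve no common node.

\begin{proposition}\label{prop:far}
If $\delta$ is sufficiently small, and $\varepsilon$ is sufficiently small in terms of $\delta$ and $\psi$, then the following holds for all $a,b\in B$ and all proper tracks $T,U$:
\begin{enumerate}
\item[(i)] $Q_a\cap Q_b=\emptyset$ if $a\ne b$;
\item[(ii)] $Q_b\cap P_T=\emptyset$ if $b\notin T$;
\item[(iii)] $P_T\cap P_U=\emptyset$ if $T\cap U=\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
There are finitely many sets involved, all compact and continuous in $\varepsilon$. So it is enough to treat $\varepsilon=0$. We use two facts about this case.
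\begin{enumerate}
\item[(A)] If $T$ has type $k$ and $a\in T$, then $P_T\subset H_{\tau_k^s(a)}$ for every $s\in\Q$. Indeed, by~\eqref{eq:pencil} all these planes meet $V_{a,k}$ in the same line.
\item[(B)] If two distinct nodes $a=(p,c)$ and $b=(p',c')$ satisfy $p_1=p_1'$ and $p_2=p_2'$, then $H_a\cap H_b=\emptyset$. Indeed, $F_a-F_b$ is the constant $c-c'+\psi(p-p')$, which is non-zero by rational independence.
\end{enumerate}

Write $o(a)=(p_1,p_2,c)\in\R^3$. As $\delta\to0$, the set $Q_a$ tends to the point $o(a)$, and $P_T$ tends to the segment $L_T=\conv\{o(a):a\in T\}$. If $o(a)\ne o(b)$, then (i) holds for small $\delta$. If $o(a)=o(b)$, it follows from (B).

Similarly, (ii) holds for small $\delta$ if $o(b)\notin L_T$. Suppose $o(b)\in L_T$. The points $o(a)$ with $a\in T$ have consecutive integers as first coordinates, so $o(b)=o(a)$ for some $a\in T$. Then $P_T\subset H_a$ by (A), and $H_a$ misses $H_b\supset Q_b$ by (B).

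For (iii), let $T$ and $U$ have types $k$ and $\ell$, and pick $a\in T$ and $b\in U$. Suppose first that $k=\ell$. Choose $t\in\Z$ such that $a$ and $b'=\tau_k^t(b)$ have the same first coordinate. We have $a\ne b'$ because $T\ne U$. If their second coordinates differ, then $P_T$ and $P_U$ lie in the distinct parallel planes $V_{a,k}$ and $V_{b',k}$. Otherwise (A) and (B) separate them.

Now suppose $k\ne\ell$. The vectors $(1,k)$ and $(1,\ell)$ are independent, so there are $s,t\in\Q$ such that $\tau_k^s(a)$ and $\tau_\ell^t(b)$ agree in their first two coordinates. If these nodes are distinct, (A) and (B) apply again. Assume that both equal $a^*=(p,c)$. There is a coordinate in which $v_k$ is $1$ and $v_\ell$ is $0$, and vice versa, so $s$ and $t$ are integers. As $T\cap U=\emptyset$, it follows that $a^*\notin B$. Thus the nodes of $T$ have the form $\tau_k^m(a^*)$, where the integers $m$ are all positive or all negative. Consequently, no point of $P_T$ has $x-p_1\in(0,\frac14)$. However, a common point of $P_T$ and $P_U$ would lie in $V_{a^*,k}\cap V_{a^*,\ell}$, where
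\begin{equation}\label{eq:crossing}
x-p_1=\frac{\psi(v_k)-\psi(v_\ell)}{k-\ell}\in\Bigl((k+\ell)\delta-\frac\delta5,\ (k+\ell)\delta+\frac\delta5\Bigr).
\end{equation}
This interval is contained in $(0,\frac14)$, so there is no such point.
\end{proof}

What happens near a node is decided by the quadratic form.

\begin{proposition}\label{prop:near}
Let $\varepsilon>0$ be sufficiently small in terms of $\delta$ and $\psi$. Then all sets $Q_a$ and $P_T$ are polygons, and for all proper tracks $T,U$:
\begin{enumerate}
\item[(i)] if $a\in T$ and $T$ has type $k$, then $Q_a\cap P_T=S_{a,k}$, and this is a side of both polygons;
\item[(ii)] if $T\ne U$ and $T\cap U\ne\emptyset$, then $P_T\cap P_U=\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $a=(p,c)\in B$ and write $X=x-p_1$. Let $k\ne\ell$. For small $\varepsilon$, the slope of $Y_{a,k}-Y_{a,\ell}$ has the sign of $k-\ell$. By the calculation in~\eqref{eq:crossing} and continuity, this function vanishes at a value $X=X_{k\ell}$ within $\delta/4$ of $(k+\ell)\delta$. So $X_{k\ell}$ is to the left of $I_k$ if $\ell<k$, and to the right if $\ell>k$. In both cases,
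\begin{equation}\label{eq:gap}
\dist(X_{k\ell},I_k)\ge\delta/4,
\end{equation}
and $Y_{a,k}>Y_{a,\ell}$ whenever $X\in I_k$. Therefore all segments $S_{a,k}$ with $k\ne\ell$ lie in the open half-space $y>Y_{a,\ell}(x)$, while $S_{a,\ell}$ lies on its boundary. This shows that $Q_a$ is a polygon having every $S_{a,\ell}$ as a side.

Let $T$ be a proper track of type $k$ through $a$. We measure heights above $H_a$ by the affine function $h=z-F_a(x,y)$. If $b=\tau_k^s(a)\in T$, then a point of $S_{b,k}$ has $X=s+\xi$ with $\xi\in I_k$, and~\eqref{eq:pencil} gives
\[
h=\varepsilon^k(s^2+2s\xi).
\]
Here $s$ is an integer with $|s|\le M$, and $0<\xi<\frac14$. Hence $|s|/2\le s^2+2s\xi\le 2M^2$. In particular, every $S_{b,k}$ with $b\ne a$ is strictly above $H_a$. So $P_T$ is a polygon that meets $H_a$ exactly in its side $S_{a,k}$, which proves~(i).

Since $\dist(s+\xi,I_k)\le|s|$, the inequalities
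\begin{equation}\label{eq:height}
\tfrac12\varepsilon^k\dist(X,I_k)\le h\le 2M^2\varepsilon^k
\end{equation}
hold on each $S_{b,k}$ with $b\in T$. They define a convex set, so they hold on all of $P_T$.

For (ii), let $a\in T\cap U$. The types of $T$ and $U$ differ, say they are $k<\ell$. A common point of $P_T$ and $P_U$ lies in $V_{a,k}\cap V_{a,\ell}$ and thus has $X=X_{k\ell}$. Applying~\eqref{eq:gap} and the first inequality of~\eqref{eq:height} to $T$, and the second inequality to $U$, we obtain
\[
\delta\varepsilon^k/8\le h\le 2M^2\varepsilon^{\ell}.
\]
This is impossible once $\varepsilon<\delta/(16M^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $\delta$ and then $\varepsilon>0$ so that Propositions~\ref{prop:far} and~\ref{prop:near} both apply. The polygons $Q_a$ are pairwise disjoint, and so are the polygons $P_T$. Moreover, $Q_a$ and $P_T$ intersect in a common side if $a\in T$ and are disjoint otherwise. Hence these polygons form a surface. Lemma~\ref{lem:count} gives the required numbers of polygons and adjacent pairs.
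\end{proof}

\section{The upper bound}\label{sec:upper}

We turn to Theorem~\ref{thm:upper}. From now on we identify $\R^3$ with $\R^3\times\{1\}\subset\R^4$, so affine functions become linear forms. An \textit{equation} of a polygon is a non-zero linear form vanishing on it. If two adjacent polygons are not coplanar, then an equation of one of them vanishes on the shared side and has a constant non-zero sign on the rest of the other.

Given linear forms $g_1,g_2,g_3$, we call a triple of points $(x_1,x_2,x_3)$ \textit{inscribed} if $g_i(x_i)=0$ and $g_j(x_i)>0$ for all $i\ne j$. Everything rests on the following version of the fact that a line cannot cross all three sides of a triangle.

\begin{lemma}\label{lem:parity}
Let $(x_1,x_2,x_3)$ and $(x_1',x_2',x_3')$ be inscribed. If $u=\alpha_1g_1+\alpha_2g_2+\alpha_3g_3$ satisfies $u(x_i)u(x_i')\le0$ for $i=1,2,3$, then $u=0$.
\end{lemma}

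\begin{proof}
After relabeling and possibly replacing $u$ by $-u$, we have $\alpha_1,\alpha_2\ge0$. Unless both are zero, $u(x_3)$ and $u(x_3')$ are positive. So $u=\alpha_3g_3$, and now $u(x_1)u(x_1')\le0$ forces $\alpha_3=0$.
\end{proof}

Let $P_1,P_2,P_3$ be distinct polygons of a surface, with equations $g_1,g_2,g_3$. A common neighbor $Q$ is \textit{regular} if it is coplanar with none of them. Suppose $Q$ is regular, and choose the signs of the $g_i$ so that they are non-negative on $Q$. If $x_i$ is the midpoint of the side $Q\cap P_i$, then $(x_1,x_2,x_3)$ is inscribed. A $3\times3$ matrix with zero diagonal and positive entries elsewhere has positive determinant, so
\begin{equation}\label{eq:det}
\det\bigl(g_j(x_i)\bigr)_{i,j}>0.
\end{equation}
It follows that $g_1,g_2,g_3$ are linearly independent. We call a vector $w$ spanning their common kernel an \textit{apex} of $P_1,P_2,P_3$. It also follows that $x_1,x_2,x_3,w$ form a basis of $\R^4$. Hence $f(w)\ne0$ for every equation $f$ of $Q$.

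\begin{proposition}\label{prop:opposite}
Let $Q$ and $Q'$ be distinct regular common neighbors of $P_1,P_2,P_3$, with equations $f$ and $f'$, and let $w$ be an apex. Suppose that, for each $i$, the polygons $Q$ and $Q'$ lie in the same closed half-space bounded by the plane of $P_i$, and that $f$ and $f'$ are both non-negative or both non-positive on $P_i$. Then $f(w)f'(w)<0$.
\end{proposition}

\begin{proof}
Otherwise we may multiply $f'$ by a positive number to get $f(w)=f'(w)$. Then $u=f-f'$ vanishes at $w$, so it is a linear combination of $g_1,g_2,g_3$. We take these three equations to be non-negative on $Q\cup Q'$. The midpoints $x_i$ of $Q\cap P_i$ and $x_i'$ of $Q'\cap P_i$ then form two inscribed triples. As $x_i,x_i'\in P_i$, we have
\[
u(x_i)u(x_i')=-f'(x_i)f(x_i')\le0 .
\]
Lemma~\ref{lem:parity} yields $f=f'$, so $Q$ and $Q'$ are coplanar. Their plane meets $P_1$ in a single side, which therefore belongs to three polygons. This is a contradiction.
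\end{proof}

We also need the following theorem of Janzer, Janzer, Methuku, and Nagy~\cite{janzer}.

\begin{theorem}\label{thm:orders}
Let $A^1,\dots,A^n$ be linear orders on subsets of a set of $n$ symbols. If no three symbols appear in the same order in $A^i$ and $A^j$ for any $i\ne j$, then $\sum_i|A^i|=O(n^{3/2})$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Consider a surface with $n$ polygons and $m$ adjacent pairs. The polygons in any one plane have a planar adjacency graph, so at most $3n$ adjacent pairs are coplanar. We discard them. Next, we color the polygons red and blue so that at least half of the remaining pairs have both colors, and discard the others.

Fix an equation $f_P$ for each polygon $P$. Each remaining pair consists of a red $Q$ and a blue $P$, and falls into one of four classes according to the signs of $f_P$ on $Q$ and of $f_Q$ on $P$. We keep only a largest class, which has at least $(m-3n)/8$ pairs. By negating all red equations or all blue equations as needed, we may assume that every kept pair satisfies $f_P\ge0$ on $Q$ and $f_Q\ge0$ on $P$.

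For non-collinear points $x_1,x_2,x_3$ in the plane of a red polygon $Q$, the linear form $\det(x_1,x_2,x_3,\cdot\,)$ equals $\kappa f_Q$ for some $\kappa\ne0$. We orient this plane by calling the triple counterclockwise if $\kappa>0$. Let $A^Q$ list the blue polygons that form a kept pair with $Q$, in the counterclockwise order of the shared sides along the boundary of $Q$, starting anywhere.

Suppose $P_1,P_2,P_3$ appear in this order in both $A^Q$ and $A^{Q'}$, where $Q\ne Q'$. Put $g_i=f_{P_i}$, let $w$ be an apex, and let $x_i$ and $x_i'$ be the midpoints of $Q\cap P_i$ and $Q'\cap P_i$. Both triples of midpoints are counterclockwise, so
\[
\det(x_1,x_2,x_3,w)=\kappa f_Q(w),\qquad \det(x_1',x_2',x_3',w)=\kappa' f_{Q'}(w)
\]
with $\kappa,\kappa'>0$. By Proposition~\ref{prop:opposite}, these determinants have opposite signs. On the other hand, $\det(y_1,y_2,y_3,w)$ and $\det(g_j(y_i))_{i,j}$ are non-zero alternating trilinear forms on the three-dimensional space $\R^4/\R w$, and so they are proportional. Applying~\eqref{eq:det} to $Q$ and $Q'$, we find that the two determinants have the same sign, a contradiction.

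Thus Theorem~\ref{thm:orders} applies to the orders $A^Q$, padded with empty orders, and gives $(m-3n)/8\le\sum_Q|A^Q|=O(n^{3/2})$.
\end{proof}

\section{The main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Theorem~\ref{thm:upper}. For the lower bound, let $n$ be large and put $r=\lfloor\log n/(12\log\log n)\rfloor\ge5$. With $d$ and $N$ as in Theorem~\ref{thm:lower}, we have $2d^3\le r^6/4$, and hence $2N\le r^{6(r+5)}\le r^{12r}\le n$. Take $\lfloor n/(2N)\rfloor\ge n/(4N)$ disjoint translates of the surface from that theorem, and add isolated triangles until there are $n$ polygons. The number of adjacent pairs is at least $(d-1)n/4=\Omega(r^2n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
We show that distinct polygons $P_1,P_2,P_3$ of a surface have at most $32$ common neighbors. Fix equations $g_1,g_2,g_3$ for them.

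We begin with the common neighbors in the plane of $P_i$. If $P_1,P_2,P_3$ all lie in this plane, there are at most two, because $K_{3,3}$ is not planar. If some $P_j$ does not, then at most one side of $P_j$ lies in the plane, and there is at most one such neighbor. So at most three common neighbors are not regular. We may therefore assume that a regular one exists. Then $g_1,g_2,g_3$ are independent, and we fix an apex $w$.

To a regular common neighbor $Q$ we attach two vectors in $\{+,-\}^3$. Its \textit{octant} lists the signs of $g_1,g_2,g_3$ on the relative interior of $Q$. Its \textit{pattern} lists the signs of $f$ on the relative interiors of $P_1,P_2,P_3$, where $f$ is an equation of $Q$ with $f(w)>0$. By Proposition~\ref{prop:opposite}, the octant and the pattern together determine $Q$.

Call $P_1$ \textit{central} if its image under $(g_2,g_3)$ meets all four open quadrants of $\R^2$, and define this for $P_2$ and $P_3$ in the same way. If $P_i$ is central, the origin is an interior point of this image, so a non-zero multiple of $w$ lies in the relative interior of $P_i$. Then the $i$-th entry of the pattern is the same for all $Q$, and at most four patterns occur. If $P_i$ is not central, a missing quadrant excludes two octants that differ only in the $i$-th entry, as we see from the midpoint of $Q\cap P_i$. Three edges of a cube cover at least four vertices, so at most four octants occur when no $P_i$ is central. In either case there are at most $32$ regular common neighbors.

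It remains to treat the case that some common neighbor is not regular, say it lies in the plane of $P_1$. Then $P_2$ has a side in this plane, so $g_1$ does not change sign on $P_2$. This fixes the first entry of every octant. If $P_1$ is central, there are at most $4\cdot4$ regular common neighbors, and otherwise there are at most $3\cdot8$. The total is at most $24+3<32$.
\end{proof}

\section{Discussion}\label{sec:discussion}

One may prefer to let polygons have corners of angle $\pi$, so that several sides can lie on one line. Theorem~\ref{thm:main} remains true under this convention. The lower bound is unaffected, and the proof of the upper bound needs two changes.

The first change makes the triples of midpoints inscribed again. Direct each line that contains a shared side. The two polygons sharing this side meet the line in intervals, and we assign the side to the polygon whose interval starts later, breaking ties arbitrarily. No polygon is assigned two sides on one line. Otherwise, the midpoint of the earlier side would also lie in the neighbor along the later side, and hence in three polygons. A random coloring retains, on average, a quarter of the pairs if we insist that the assigned polygon is red and the other one is blue. The kept sides of each red polygon then lie on distinct lines, as required.

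The second change concerns the last step of Proposition~\ref{prop:opposite}. If $f=f'$, then $Q$ and $Q'$ are weakly separated by a line in their plane. By~\eqref{eq:det}, this line is cut out of the plane by a non-zero linear combination of $g_1,g_2,g_3$, which contradicts Lemma~\ref{lem:parity}.

The main remaining question is whether $E(n)=n^{1+o(1)}$. Our upper bound never uses that non-adjacent polygons in different planes must avoid each other. In our construction, by contrast, this requirement is the reason for the $d$ different orders of width, and hence for the $r$ extra coordinates. We expect that a substantially better upper bound will have to exploit it. It is also open how many common neighbors three polygons can have. By~\cite{schulz} and Theorem~\ref{thm:bipartite}, the maximum lies between $8$ and $32$.

\begin{thebibliography}{9}

\bibitem{arseneva}
E.~Arseneva, L.~Kleist, B.~Klemz, M.~L\"offler, A.~Schulz, B.~Vogtenhuber, and A.~Wolff.
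Adjacency graphs of polyhedral surfaces.
\textit{Discrete \& Computational Geometry}, 71, 2024. Conference version in SoCG 2021.

\bibitem{janzer}
B.~Janzer, O.~Janzer, A.~Methuku, and G.~Nagy.
Tight bounds for intersection-reverse sequences, edge-ordered graphs and applications.
\textit{Journal of the London Mathematical Society}, 2025.

\bibitem{marcus}
A.~Marcus and G.~Tardos.
Intersection reverse sequences and geometric applications.
\textit{Journal of Combinatorial Theory, Series A}, 113:675--691, 2006.

\bibitem{msw}
P.~McMullen, Ch.~Schulz, and J.~M.~Wills.
Polyhedral 2-manifolds in $E^3$ with unusually large genus.
\textit{Israel Journal of Mathematics}, 46:127--144, 1983.

\bibitem{pinchasi}
R.~Pinchasi and R.~Radoi\v{c}i\'c.
Topological graphs with no self-intersecting cycle of length 4.
In \textit{Proceedings of the 19th Annual Symposium on Computational Geometry (SoCG 2003)}, 2003.

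\bibitem{schulz}
A.~Schulz.
Side-contact representations with convex polygons in 3D: New results for complete bipartite graphs.
In \textit{Proceedings of the 31st International Symposium on Graph Drawing and Network Visualization (GD 2023)}, 2023.

\bibitem{yekhanin}
S.~Yekhanin.
Locally decodable codes.
\textit{Foundations and Trends in Theoretical Computer Science}, 6(3):139--255, 2012.

\end{thebibliography}

\end{document}
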